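\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoremlet}{Theorem}
\renewcommand{\thetheoremlet}{\Alph{theoremlet}}
\newtheorem{corollarylet}[theoremlet]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{examplelet}[theoremlet]{Example}
\newtheorem{remarklet}[theoremlet]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

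\title[Leaf Spaces, Min-Max Distance, and Rigidity]{Leaf Spaces, Min-Max Distance, and Rigidity of the Round Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C20, 53C24; Secondary 53C12, 58E10}
\keywords{Rigidity, singular Riemannian foliation, focal point, intermediate Ricci curvature}

\begin{abstract}
We show that every singular Riemannian foliation of the unit sphere with closed leaves, other than the one with a single leaf, has a rigidity theorem attached to it. If a metric on the sphere has sectional curvature at least $1$ and the projection to the leaf space remains $1$--Lipschitz, then the metric is round. Nothing is assumed about the metric along the leaves. The hypothesis $\Ric_k\geq k$ suffices when some leaf has codimension greater than $k$. For the foliation by parallels of latitude, this is Cheng's Maximal Diameter Theorem.

The proof rests on an extension of the theorems of Myers and Cheng from points to submanifolds, in which distance is replaced by a min-max value of length. The geodesics that realize this value have passed focal points, and they need not minimize.
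\end{abstract}

\maketitle

For $1\leq k\leq n-1$, the condition $\Ric_k\geq k$ on a Riemannian $n$--manifold asks that $\sec(v,e_1)+\dots+\sec(v,e_k)\geq k$ whenever $v,e_1,\dots,e_k$ are orthonormal. It weakens as $k$ grows, from $\sec\geq1$ to $\Ric\geq n-1$.

Cheng's Maximal Diameter Theorem \cite{Cheng} can be read as a statement about the foliation of the unit sphere $\Sn$ by parallels of latitude, whose leaf space is $[0,\pi]$. If a metric on the sphere has $\Ric\geq n-1$ and the projection to $[0,\pi]$ is still $1$--Lipschitz, then the metric is round. We prove such a theorem for all singular Riemannian foliations of $\Sn$ with closed leaves.

\begin{theoremlet}\label{thm:leaf}
Let $\sigma:\Sn\to X$ be the projection to the leaf space of a singular Riemannian foliation with closed leaves. Let $M$ be a homotopy $n$--sphere with $\Ric_k\geq k$, and let $f:M\to\Sn$ be a smooth map for which $\sigma\circ f$ is $1$--Lipschitz. Suppose that one of the following holds.
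\smallskip

\noindent 1. $\dim X\geq k+1$, and $f$ has nonzero degree.
\smallskip

\noindent 2. Some leaf has codimension $\geq k+1$, and $f$ is a diffeomorphism.
\smallskip

\noindent Then $M$ is isometric to $\Sn$, and $\sigma\circ f$ is a submetry.
\end{theoremlet}

Unless $X$ is a point, some leaf has codimension $\geq2$. So for $\sec\geq1$ the theorem covers the orbits of every representation of a compact connected Lie group that is not transitive on the sphere, and also the inhomogeneous foliations. The metric of $M$ need not have any symmetry, and the foliation need not be Riemannian with respect to it. Applied to the Hopf fibrations, the theorem gives the following.

\begin{corollarylet}\label{cor:hopf}
Let $\Sn\to B$ be a Hopf fibration, with $B$ scaled to make it a Riemannian submersion. Let $M$ be a homotopy $n$--sphere with $\Ric_k\geq k$, where $k<\dim B$. A smooth map $M\to B$ that represents a nonzero multiple of the Hopf class has Lipschitz constant $\geq1$. Equality holds only if $M$ is the unit sphere and the map is congruent to the Hopf fibration.
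\end{corollarylet}

DeTurck, Gluck, and Storm \cite{DGS} showed that the Hopf fibrations uniquely minimize the Lipschitz constant in their homotopy classes when the domain is round. Corollary \ref{cor:hopf} lets the metric of the domain compete as well.

Theorem \ref{thm:leaf} resembles Llarull's theorem \cite{Llarull}, according to which a metric on the sphere with scalar curvature $\geq n(n-1)$ cannot dominate the round metric without being equal to it. Here we need domination only across the leaves. Some stronger curvature hypothesis is then unavoidable.

\begin{examplelet}
Scale the fibers of the Hopf fibration $\mathbb S^7\to S^4$ by a factor $t$. The projection remains a Riemannian submersion. The Ricci tensor has the eigenvalues $2t^{-2}+4t^2$ and $12-6t^2$ (see Chapter 9 of \cite{Besse}), and both are $\geq6$ when $t^2\leq\frac12$. Thus Theorem \ref{thm:leaf}, which applies to this foliation for $k\leq3$, fails for it under a lower bound on Ricci or scalar curvature.
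\end{examplelet}

The closest results under lower bounds on sectional and intermediate Ricci curvature concern the distance $\frac\pi2$. Guijarro and Wilhelm \cite{GW1} classified the manifolds with $\Ric_k\geq k$ that contain a closed submanifold of dimension $\geq k$ and focal radius $\frac\pi2$. Chen and Grove \cite{ChenGrove} proved rigidity theorems for submetries from manifolds with $\sec\geq1$ to spaces of diameter $\geq\frac\pi2$. Zhu \cite{Zhu}, Ge \cite{Ge}, and Chow and Wan \cite{ChowWan} obtained sharp bounds for bands, links, and focal radii, whose extremal models are the Clifford foliations with leaf space $[0,\frac\pi2]$. In Theorem \ref{thm:leaf} there is no condition on the diameter of $X$, which can be less than $\frac\pi2$. The hypothesis then produces no pair of distant points in $M$.

What it produces is a homology class of paths that cannot be shortened. Let $N$ be a closed $d$--dimensional submanifold of $M$, and let $\Omega(N,x)$ be the space of paths from $N$ to $x\in M$. We define the \emph{min-max distance} from $N$ to $x$ by
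\[
\ell_N(x)\equiv\inf\left\{\ell\geq 0\ \middle|\ \text{the paths of length $\leq\ell$ carry all of }H_d\big(\Omega(N,x)\big)\right\}.
\]
If $N$ is a point and $M$ is simply connected, this is the ordinary distance. If $N$ is a connected submanifold of $\Sn$ of codimension $\geq2$, it is the distance from $x$ to the farthest point of $N$.

\begin{theoremlet}\label{thm:minmax}
Let $M$ be a complete Riemannian $n$--manifold with $\Ric_k\geq k$, and let $N$ be a closed submanifold of dimension $d\leq n-1-k$.
\smallskip

\noindent 1. $\ell_N(x)\leq\pi$ for all $x\in M$.
\smallskip

\noindent 2. If $\ell_N(x)=\pi$, then there is a $z\in N$ such that every unit speed geodesic leaving $N$ orthogonally at $z$ reaches $x$ at time $\pi$ and has exactly $d$ focal points in $(0,\pi)$.
\smallskip

\noindent 3. If $\ell_N\equiv\pi$ on some closed $d$--dimensional submanifold $N'$ of $M$, then $M$ has constant curvature $1$.
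\end{theoremlet}

For $d=0$ these are the theorems of Myers and Cheng. Part 1 is an index count of Morse--Schoenberg type, like those in \cite{GW2}, and the substance of the theorem is in Parts 2 and 3. A related result is due to Rademacher \cite{Rad}. He showed that in a simply connected manifold with $\sec\geq1$, the critical length of the lowest homology of the loop space reaches $2\pi$ only on the round sphere.

To pass from Theorem \ref{thm:minmax} to Theorem \ref{thm:leaf} we use a single leaf, and it is irrelevant that the leaf belongs to a foliation. For any closed, connected submanifold $L\subset\Sn$, let $\mathcal G_L$ be the set of all unit vectors tangent to great circles that meet $L$ orthogonally. These are the normals to the wave fronts of $L$. Call a smooth map $f:M\to\Sn$ \emph{short across the fronts of $L$} if
\[
|\langle df(u),w\rangle|\leq|u|\qquad\text{for all }u\in T_yM\text{ and all }w\in\mathcal G_L\cap T_{f(y)}\Sn .
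\]

\begin{theoremlet}\label{thm:front}
Let $L\subset\Sn$ be a closed, connected submanifold of dimension $d\leq n-1-k$, and let $M$ be a closed, $\max\{d,1\}$--connected $n$--manifold with $\Ric_k\geq k$. Let $f:M\to\Sn$ be transverse to $L$ and to $-L$, and short across the fronts of $L$. Suppose that $\deg f$ is odd, or that $\deg f\neq0$ and $L$ is orientable. Then $M$ is isometric to $\Sn$, and
\[
\dist\big(y,f^{-1}(L)\big)=\dist\big(f(y),L\big)\qquad\text{for all }y\in M.
\]
\end{theoremlet}

The proof of Theorem \ref{thm:minmax} starts from the discovery of Guijarro and Wilhelm that Riccati comparison survives past focal points, although in fewer directions (\cite{GW1}, building on \cite{Wilk2}). After $d$ focal points, $n-1-d$ directions remain. So in place of the Laplacian inequality in the maximum principle proof of Cheng's theorem (see \cite{Esch}), we have an inequality for a partial trace of the Hessian. The triangle inequality used in that proof is not available either, and we replace it by a computation of local cohomology in the path space. A degenerate maximum principle then spreads equality over a whole normal sphere of $N$. The $d$ directions lost at the focal points are recovered at the end by counting the zeros of Jacobi fields along closed geodesics.

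After fixing notation, we proceed in two parts. Part 1 contains the inequalities. Section \ref{sec:comp} has the comparison lemma, Section \ref{sec:upper} the upper bound for $\ell_N$, and Section \ref{sec:lower} the lower bound. Part 2 treats equality. We prove Part 2 of Theorem \ref{thm:minmax} in Sections \ref{sec:ess} and \ref{sec:max}, and Part 3 in Section \ref{sec:const}. Theorems \ref{thm:leaf} and \ref{thm:front} and Corollary \ref{cor:hopf} are proven in Section \ref{sec:leaf}.

\begin{remarklet}
Our argument needs $f^{-1}(L)$ to be a smooth submanifold. So, unlike \cite{DGS}, it does not apply to maps that are merely Lipschitz. We also do not claim that the range of $k$ in Theorem \ref{thm:leaf} is optimal for each individual foliation.
\end{remarklet}

\section*{Notations and Conventions}

Throughout, $M$ is a complete, connected $n$--manifold with $\Ric_k\geq k$. Averaging gives $\Ric_j\geq j$ for $k\leq j\leq n-1$, so $M$ is compact. Closed submanifolds are nonempty, compact, embedded, and without boundary, but they need not be connected. Leaves are connected. Homology and cohomology have coefficients in a fixed field $\mathbb F$.

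We write $N$ for a closed submanifold of dimension $d\leq n-1-k$, and $\nu^1(N)$ for its unit normal bundle. The fibers $\nu_z^1(N)$ are spheres of dimension
\[
m\equiv n-1-d\geq k .
\]
For $v\in\nu^1_z(N)$, let $\gamma_v$ be the geodesic with $\gamma_v'(0)=v$, and let $\mathrm S_v$ be the shape operator $w\mapsto(\nabla_wv)^{TN}$. As in \cite{GW1}, an \emph{$N$--Jacobi field} is a Jacobi field $J\perp\gamma_v'$ with $J(0)\in T_zN$ and $J'(0)^{TN}=\mathrm S_vJ(0)$. These fields form an $(n-1)$--dimensional space $\Lambda_v$, which is naturally identified with $T_v\nu^1(N)$. The \emph{multiplicity} of a time $t$ is the dimension of $\{J\in\Lambda_v\mid J(t)=0\}$, and focal points are always counted with multiplicity. If $t$ has multiplicity zero, the Riccati operator $S_t$ on $\gamma_v'(t)^\perp$ is defined by $S_tJ(t)=J'(t)$ for $J\in\Lambda_v$, and
\[
\D(v,t)\equiv\{J(t)\mid J\in\Lambda_v,\ J(0)=0\}
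\]
is an $m$--plane. We write $\Trace_H$ for the trace of the restriction of a symmetric form to a subspace $H$.

The elements of $\Omega(N,x)$ are $H^1$--paths $c:[0,\pi]\to M$ with $c(0)\in N$ and $c(\pi)=x$. Their energy is $\En(c)=\frac12\int_0^\pi|c'|^2$. By reparameterization, the condition ``length $\leq\ell$'' in the definition of $\ell_N$ can be replaced with ``$\En\leq\ell^2/2\pi$''. We use the Morse Index Theorem and the approximation of path spaces by broken geodesics without further comment (see \cite{Milnor}, \cite{Sakai}).

\part*{Part 1: Bounding the Min-Max Distance}

In this part we bound $\ell_N$ from above in terms of curvature, and from below in terms of a map to the sphere.

\section{Comparison Past Focal Points}\label{sec:comp}

The inequality in Part 3 of the lemma below is a case of the Intermediate Ricci Comparison Lemma of \cite{GW1}. We derive it from the index form, because we will need to know how the subspace on which it holds varies with the geodesic.

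Fix $v\in\nu^1_z(N)$ and $T>0$. For fields $W\perp\gamma_v'$ on $[0,T]$ with $W(0)\in T_zN$, the index form is given by
\[
I(W,W)=\langle\mathrm S_vW(0),W(0)\rangle+\int_0^T|W'|^2-\langle R(W,\gamma_v')\gamma_v',W\rangle\,dt .
\]
For $J\in\Lambda_v$, integration by parts gives
\begin{equation}\label{eq:parts}
I(J,W)=\langle J'(T),W(T)\rangle .
\end{equation}
Let $\mathcal W_0$ be the space of these fields that vanish at $T$. The index of $I$ on $\mathcal W_0$, denoted $\ind(v,T)$, is the number of focal points in $(0,T)$. It is lower semicontinuous in $(v,T)$. The kernel of $I$ on $\mathcal W_0$ is $\Lambda_v\cap\mathcal W_0$.

Choose a subspace $Q\subset\mathcal W_0$ of dimension $\ind(v,T)$ on which $I$ is negative definite. If $W\in\mathcal W_0$ and $I(W,Q)=0$, then
\begin{equation}\label{eq:pos}
I(W,W)\geq0,\quad\text{with equality only if }W\in\Lambda_v .
\end{equation}

\begin{lemma}\label{lem:comp}
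Suppose that $\ind(v,T)\leq d$.
\smallskip

\noindent 1. Then $T\leq\pi$.
\smallskip

\noindent 2. If $T=\pi$, then $\ind(v,\pi)=d$, and $\sin t\,E\in\Lambda_v$ for every parallel field $E\perp\gamma_v'$ with $E(0)\perp T_zN$.
\smallskip

\noindent 3. Suppose that $T<\pi$ is not focal, and set
\[
\mathcal H(v,T)\equiv\{E(T)\mid E\perp\gamma_v'\text{ is parallel, and }I(\sin t\,E,Q)=0\}.
\]
Then $\dim\mathcal H(v,T)\geq m$, and every $m$--plane $H\subset\mathcal H(v,T)$ satisfies
\[
\Trace_HS_T\leq m\cot T .
\]
Equality holds only if $H=\D(v,T)$.
\end{lemma}

\begin{proof}
The parallel fields $E\perp\gamma_v'$ with $I(\sin(\pi t/T)E,Q)=0$ form a space of dimension $j\geq n-1-\ind(v,T)\geq m$. Take an orthonormal basis $E_1,\dots,E_j$ of it, and set $W_i=\sin(\pi t/T)E_i$. By \eqref{eq:pos} and $\Ric_j\geq j$,
\[
0\leq\sum_{i=1}^jI(W_i,W_i)\leq\frac{jT}2\Big(\frac{\pi^2}{T^2}-1\Big).
\]
This gives Part 1. If $T=\pi$, then each $W_i$ lies in $\Lambda_v$, so $E_i(0)=W_i'(0)$ is orthogonal to $T_zN$ and to $v$. Hence $j\leq m$, and Part 2 follows.

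The dimension bound in Part 3 is clear. Let $E_1(T),\dots,E_m(T)$ be an orthonormal basis of $H$, and write
\[
\frac{\sin t}{\sin T}E_i=J_i+W_i,\qquad J_i\in\Lambda_v,\quad W_i\in\mathcal W_0 .
\]
By \eqref{eq:parts}, $J_i$ is $I$--orthogonal to $\mathcal W_0$. In particular $I(W_i,Q)=0$. Using \eqref{eq:parts} again, together with $\Ric_m\geq m$, we get
\begin{align*}
\Trace_HS_T+\sum_iI(W_i,W_i)&=\sum_iI(J_i+W_i,J_i+W_i)\\
&\leq\frac m{\sin^2T}\int_0^T(\cos^2t-\sin^2t)\,dt=m\cot T .
\end{align*}
The inequality now follows from \eqref{eq:pos}. In the case of equality, $W_i\in\Lambda_v\cap\mathcal W_0=0$. Then $J_i(0)=0$ for all $i$, so $H=\D(v,T)$.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

\begin{proof}[Proof of Part 1 of Theorem \ref{thm:minmax}]
If $x$ is a regular value of the normal exponential map of $N$, then $\En$ is a Morse function on $\Omega(N,x)$. By Lemma \ref{lem:comp}, its critical points of length $>\pi$ have index $>d$. So for any $\ell>\pi$, the space $\Omega(N,x)$ is obtained, up to homotopy, by attaching cells of dimension $>d$ to $\{\En\leq\ell^2/2\pi\}$. Thus $\ell_N(x)\leq\pi$.

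Appending a segment from $x$ to $x'$ is a homotopy equivalence $\Omega(N,x)\to\Omega(N,x')$, so $\ell_N$ is $1$--Lipschitz. Sard's theorem now gives the bound for all $x$.
\end{proof}

\begin{example}
The bound can fail when $d=n-k$. Let $M=S^2\times S^2$, where both factors have curvature $3$, so that $\Ric_3\geq3$. Let $N$ be a circle within distance $\varepsilon$ of $x$, with $\varepsilon$ small. Closing up paths by segments and projecting to the first factor gives a surjection $H_1(\Omega(N,x))\to H_1(\Omega S^2)$. A cycle that is nontrivial in $H_1(\Omega S^2)$ contains a loop of length $\geq2\pi/\sqrt3$. So $\ell_N(x)\geq2\pi/\sqrt3-\varepsilon>\pi$.
\end{example}

\section{The Lower Bound}\label{sec:lower}

This section makes no use of curvature. Given a path in $\Sn$, we let a point of $L$ flee from it. For topological reasons, some path in an essential family catches the fleeing point. It can gain ground only by moving across the fronts of $L$.

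\begin{proposition}\label{prop:lower}
Let $L\subset\Sn$ be a closed, connected, $\mathbb F$--orientable submanifold of dimension $d$. Let $f:M\to\Sn$ be short across the fronts of $L$, with $f(N)\subset L$. Suppose that the map $c\mapsto f(c(0))$ sends $\alpha\in H_d(\Omega(N,x))$ to a nonzero class in $H_d(L)$. Then every cycle that represents $\alpha$ contains a path of length at least
\[
\theta_0\equiv\max_{z\in L}\dist(f(x),z)=\pi-\dist(f(x),-L).
\]
\end{proposition}

\begin{proof}
View the cycle as a family of paths parameterized by a finite complex $P$. Replacing the paths with inscribed broken geodesics does not increase their lengths. So we may assume that they are broken geodesics with common break times and with speeds at most some constant $A$. For a path $c$ in the family, set $\bar c(t)=f(c(\pi-t))$. This curve runs from $f(x)$ to $L$.

For $p\in\Sn\subset\mathbb R^{n+1}$ and $z\in L$, let $p^z$ be the orthogonal projection of $p$ to $T_zL$. Let $z_0\in L$ be at distance $\theta_0$ from $f(x)$. Given $\mu>0$, define $z_c:[0,\pi]\to L$ by
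\[
z_c'(t)=-\mu\,\bar c(t)^{z_c(t)},\qquad z_c(0)=z_0 .
\]
The map $P\to L$ given by $c\mapsto z_c(\pi)$ is continuous, and $z_c(t)$ is a homotopy from a constant map to it. So the map $c\mapsto(z_c(\pi),\bar c(\pi))$ sends our cycle to a nonzero multiple of $[z_0]\times[L]$ in $H_d(L\times L)$. This class has nonzero intersection number with the diagonal. Therefore, for each $\mu$, there is a path $c$ in the family with
\begin{equation}\label{eq:catch}
z_c(\pi)=\bar c(\pi).
\end{equation}

Now let $u\in T_yM$, $p=f(y)$, $z\in L$, and $\theta=\dist(p,z)$. We claim that
\[
\langle df(u),z\rangle\leq|u|\sin\theta\qquad\text{if }p^z=0 .
\]
For $p=\pm z$ both sides vanish. Otherwise the great circle through $z$ and $p$ is orthogonal to $L$ at $z$. The component of $z$ in $T_p\Sn$ is then $\sin\theta\cdot w$ with $w\in\mathcal G_L$, and the claim is our hypothesis on $f$. By compactness, for each $\varepsilon>0$ there is a $\mu$ such that
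\[
\langle df(u),z\rangle-\mu|p^z|^2\leq|u|\sin\theta+\varepsilon
\]
for all $z\in L$ and all $u\in TM$ with $|u|\leq A$.

For this $\mu$, choose $c$ as in \eqref{eq:catch}, and set $\theta(t)=\dist(\bar c(t),z_c(t))$. Since $\cos\theta=\langle\bar c,z_c\rangle$, the last inequality says that
\[
(\cos\theta)'(t)\leq|c'(\pi-t)|\sin\theta(t)+\varepsilon .
\]
So $-\theta'(t)\leq|c'(\pi-t)|+\varepsilon/\sin\eta$ whenever $\theta(t)\in[\eta,\pi-\eta]$. As $\theta$ goes from $\theta_0$ to $0$, the length of $c$ is at least $\theta_0-2\eta-\pi\varepsilon/\sin\eta$. Let $\varepsilon\to0$ and then $\eta\to0$. The result follows because $P$ is compact.
\end{proof}

\part*{Part 2: Rigidity}

In Sections \ref{sec:ess} and \ref{sec:max} we fix a point $x$ with $\ell_N(x)=\pi$. We first find a compact set of geodesics of length $\pi$ from $N$ to $x$, each of which is a local minimum of a reduced energy function on $M$. We then show that this set contains a full normal sphere of $N$. In Section \ref{sec:const} we let $x$ vary in $N'$ and determine the curvature tensor. Section \ref{sec:leaf} contains the applications.

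\section{The Essential Geodesics}\label{sec:ess}

The critical points of $\En$ at the level $\frac\pi2$ are the geodesics $\gamma_v|_{[0,\pi]}$ with $v\in\nu^1(N)$ and $\gamma_v(\pi)=x$. We identify them with their initial vectors. By Part 2 of Lemma \ref{lem:comp}, they all have index $\geq d$. Those of index $d$ form a compact set $K$, since the index is lower semicontinuous.

By semicontinuity and compactness, if $T<\pi$ is close enough to $\pi$, then $\ind(v,T)=d$ for all $v\in K$. Such $v$ then have no focal points in $[T,\pi)$. We fix a fine subdivision of $[0,\pi]$ whose last interior point is such a $T$, and we set $r=\pi-T$. In particular, $r$ is less than the injectivity radius of $M$. Let $\Y\subset\Omega(N,x)$ be the finite dimensional manifold of geodesics that are broken at the points of the subdivision and have $\En<\pi$. Put
\[
\Y^-\equiv\Y\cap\{\En<\tfrac\pi2\},\qquad Z\equiv\Y\cap\{\En=\tfrac\pi2\}.
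\]
The set $Z$ is compact.

Let $v\in K$. Since $T$ is not focal, the normal exponential map sends a neighborhood of $Tv$ diffeomorphically onto a neighborhood $\mathcal O$ of $\gamma_v(T)$. On $\mathcal O$, let $\rho$ be the norm of the inverse of this map, and let $\delta=\dist(x,\cdot)$. If $\mathcal O$ is small, both functions are smooth. The \emph{reduced energy} is
\[
G_v\equiv\frac{\rho^2}{2T}+\frac{\delta^2}{2r}.
\]
For $y$ near $\gamma_v(T)$, the restriction of $\En$ to $\{c\in\Y\mid c(T)=y\}$ has a unique critical point near $\gamma_v$. It is nondegenerate, its index is $d$, and its energy is $G_v(y)$. So the Morse Lemma with parameters gives coordinates $(a,b,y)$ on $\Y$ near $\gamma_v$, with $a\in\mathbb R^d$ and $y=c(T)$, in which
\begin{equation}\label{eq:split}
\En=-|a|^2+|b|^2+G_v(y).
\end{equation}

\begin{proposition}\label{prop:ess}
There is a nonempty compact set $K_0\subset K$ with the following properties.
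\smallskip

\noindent 1. $K_0$ is open in the set of critical points of $\En$ that lie in $Z$.
\smallskip

\noindent 2. For each $v\in K_0$, we have $G_v\geq\frac\pi2$ near $\gamma_v(T)$.
\end{proposition}

If the critical points were isolated, this would follow from the Shifting Theorem of Gromoll and Meyer \cite{GM}. Ours are not isolated, so we localize a cohomology class.

\begin{proof}
For compact $C\subset Z$, set
\[
h^i(C)\equiv\varinjlim H^i(U,U\cap\Y^-),
\]
where $U$ runs over the open neighborhoods of $C$ in $\Y$. Direct limits are exact, so these groups have Mayer--Vietoris sequences.

\smallskip
\emph{Step 1: $h^d(Z)\neq0$.} Write $\Omega=\Omega(N,x)$. Since $\ell_N(x)=\pi$, each compact set $\Y\cap\{\En\leq\frac\pi2+\varepsilon\}$, with $\varepsilon>0$ small, carries $H_d(\Omega)$. In particular $H_d(\Omega)$ is finite dimensional. If $\Y^-$ carried it, then so would a compact subset of $\Y^-$, and we would have $\ell_N(x)<\pi$. Hence there is a nonzero class in $H^d(\Omega)$ that vanishes on $\Y^-$. Lift it to $\beta\in H^d(\Omega,\Y^-)$.

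If $U$ is an open neighborhood of $Z$, then $U\cup\Y^-$ contains $\Y\cap\{\En\leq\frac\pi2+\varepsilon\}$ for some $\varepsilon>0$. So $\beta$ is nonzero in $H^d(U\cup\Y^-,\Y^-)\cong H^d(U,U\cap\Y^-)$. Thus $\beta\neq0$ in $h^d(Z)$.

\smallskip
\emph{Step 2: The groups of a point.} If $c\in Z$ is a regular point of $\En$, then $h^*(c)=0$. Suppose that $c$ is critical, and that in some coordinates centered at $c$,
\[
\En-\tfrac\pi2=-|a|^2+e(w),\qquad a\in\mathbb R^j .
\]
Then $c$ has a basis of neighborhoods $U=D\times U'$, where $D=\{|a|<s\}$ and $U'$ is a ball on which $|e|<s^2$. The set $U\cap\Y^-$ is the union of the open sets
\[
\{(a,w)\in U\mid a\neq0,\ |a|^2>e(w)\}\quad\text{and}\quad D\times\{e<0\},
\]
which meet in $(D\setminus0)\times\{e<0\}$. The inclusion of the first set into $(D\setminus0)\times U'$ is a homotopy equivalence. So by Mayer--Vietoris, $(U,U\cap\Y^-)$ has the cohomology of the product of the pairs $(D,D\setminus0)$ and $(U',\{e<0\})$. That is,
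\begin{equation}\label{eq:shift}
H^i(U,U\cap\Y^-)\cong H^{i-j}\big(U',U'\cap\{e<0\}\big),
\end{equation}
compatibly with restriction to smaller sets of the same form.

We can always take $j$ to be the index of $c$, which is $\geq d$. So $h^i(c)=0$ for $i<d$, and $h^d(c)=0$ unless $c\in K$. For $c=\gamma_v\in K$, use the coordinates \eqref{eq:split}. By \eqref{eq:shift}, $h^d(c)\neq0$ if and only if $G_v\geq\frac\pi2$ near $\gamma_v(T)$. In that event, for small $U$, the group $H^d(U,U\cap\Y^-)$ is $\mathbb F$, and it restricts isomorphically to $h^d(c')$ for every critical point $c'\in U\cap Z$.

\smallskip
\emph{Step 3: The support of $\beta$.} We claim that for $i\leq d$, a class in $h^i(C)$ that vanishes at every point of $C$ is zero. Suppose that this is known for $i-1$. Then $h^{i-1}$ vanishes on all compact sets by Step 2, so each map $h^i(C_1\cup C_2)\to h^i(C_1)\oplus h^i(C_2)$ is injective. For $i=0$ this injectivity is automatic. A class that vanishes at every point of $C$ vanishes on the members of a finite cover of $C$ by compact sets, and is therefore zero. The claim follows by induction.

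Let $K_0$ be the set of $c\in Z$ for which $\beta\neq0$ in $h^d(c)$. It is nonempty by the claim and Step 1. It is closed by the definition of a direct limit. Step 2 shows that it lies in $K$ and has Properties 1 and 2.
\end{proof}

\section{A Degenerate Maximum Principle}\label{sec:max}

Fix $v_0\in K_0$, and write $G=G_{v_0}$. After shrinking $\mathcal O$ to a small coordinate ball, we have $G\geq\frac\pi2$ on $\mathcal O$. Set
\[
\Sigma\equiv\{y\in\mathcal O\mid G(y)=\tfrac\pi2\}.
\]
By \eqref{eq:split}, the points of $\Sigma$ correspond to the critical points of $\En$ in $Z$ near $\gamma_{v_0}$. So, by Proposition \ref{prop:ess} and a further shrinking of $\mathcal O$, the map $v\mapsto\gamma_v(T)$ identifies a neighborhood of $v_0$ in $K_0$ with $\Sigma$.

Each $y\in\mathcal O$ is $\gamma_v(\rho(y))$ for a unique $v$ near $v_0$. The time $\rho(y)$ is not focal for this geodesic, $\ind(v,\rho(y))=d$, and $\Hess\rho$ is given on $(\nabla\rho)^\perp$ by the Riccati operator. We write $\D_y$ and $\mathcal H_y$ for $\D(v,\rho(y))$ and $\mathcal H(v,\rho(y))$. Thus $\D$ is the smooth distribution tangent to the images of the normal spheres of $N$. Negative definiteness is an open condition, so we can choose the subspace $Q$ of Section \ref{sec:comp} to depend continuously on $y$. The union of the spaces $\mathcal H_y$ is then closed in $T\mathcal O$.

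\begin{lemma}\label{lem:trace}
If $\mathcal O$ is small enough, there is a constant $A$ such that
\[
\Trace_H\Hess G\leq A|\nabla G|
\]
for all $y\in\mathcal O$ and all $m$--planes $H\subset\mathcal H_y$. Moreover, $\mathcal H_y=\D_y$ for $y\in\Sigma$.
\end{lemma}

\begin{proof}
The functions $p=\rho/T$ and $q=\delta/r$ are close to $1$, and
\[
\nabla G=p\nabla\rho+q\nabla\delta,\qquad
\Hess G=p\Hess\rho+q\Hess\delta+\frac{d\rho^2}T+\frac{d\delta^2}r .
\]
Since $\nabla\rho$ and $\nabla\delta$ are unit vectors, both $|p-q|$ and $|\nabla\rho+\nabla\delta|$ are $O(|\nabla G|)$. As $H\perp\nabla\rho$, the plane $H$ is within $O(|\nabla G|)$ of an $m$--plane orthogonal to $\nabla\delta$. On the latter, the trace of $\Hess\delta$ is at most $m\cot\delta$, by $\Ric_m\geq m$ and second variation along a minimal geodesic. Combining this with Part 3 of Lemma \ref{lem:comp} gives
\[
\Trace_H\Hess G\leq mp\,(\cot\rho+\cot\delta)+O(|\nabla G|).
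\]
From $T+r=\pi$ we get
\[
\pi^2\leq2\pi G=(\rho+\delta)^2+Tr(p-q)^2 .
\]
So $\rho\geq\pi-\delta-O(|\nabla G|^2)$, and hence $\cot\rho+\cot\delta\leq O(|\nabla G|^2)$. This proves the inequality.

At a point of $\Sigma$ we have $\rho=T$, $\delta=r$, $\nabla\rho=-\nabla\delta$, and $\Hess G\geq0$. Therefore
\[
0\leq\Trace_H\Hess\rho+\Trace_H\Hess\delta\leq m\cot T+m\cot r=0 .
\]
By the equality case of Lemma \ref{lem:comp}, every $m$--plane in $\mathcal H_y$ is $\D_y$.
\end{proof}

We will use the following result.

\begin{theorem}[Bony \cite{Bony}, Th\'eor\`eme 2.1]\label{thm:bony}
Let $\Sigma$ be a relatively closed subset of an open set $\mathcal O\subset\mathbb R^n$, and let $\xi$ be a locally Lipschitz vector field on $\mathcal O$. Suppose that whenever an open ball in $\mathcal O\setminus\Sigma$ has a point $y\in\Sigma$ on its boundary sphere, $\xi(y)$ is tangent to that sphere. Then every integral curve of $\xi$ that meets $\Sigma$ is contained in $\Sigma$.
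\end{theorem}

\begin{proof}[Proof of Part 2 of Theorem \ref{thm:minmax}]
Consider a coordinate ball in $\mathcal O\setminus\Sigma$ with a point $y_1\in\Sigma$ on its boundary. Replace it with a smaller ball that is internally tangent at $y_1$, and write this ball as $\{\varphi>0\}$, where $\varphi(y)=s^2-|y-y_2|^2$. Then $\varphi(y_1)=0$, and $\varphi<0$ on $\Sigma\setminus\{y_1\}$.

For $\mu>0$, set $\psi=e^{\mu\varphi}-1$. For $\varepsilon>0$, let $y_\varepsilon$ minimize $G-\varepsilon\psi$ on a fixed compact neighborhood of $y_1$. Comparison with $y_1$ gives
\[
0\leq G(y_\varepsilon)-\tfrac\pi2\leq\varepsilon\psi(y_\varepsilon).
\]
So as $\varepsilon\to0$, any limit point of $y_\varepsilon$ lies in $\Sigma\cap\{\psi\geq0\}=\{y_1\}$. For small $\varepsilon$ the minimum is therefore interior, and at $y_\varepsilon$ we have $\nabla G=\varepsilon\nabla\psi$ and $\Hess G\geq\varepsilon\Hess\psi$. Choose $m$--planes $H_\varepsilon\subset\mathcal H_{y_\varepsilon}$. Lemma \ref{lem:trace} gives
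\[
\Trace_{H_\varepsilon}\Hess\psi\leq A|\nabla\psi|\quad\text{at }y_\varepsilon .
\]
Every limit of the $H_\varepsilon$ lies in $\mathcal H_{y_1}=\D_{y_1}$. Hence, at $y_1$,
\[
\mu^2\big|d\varphi|_{\D}\big|^2+\mu\Trace_{\D}\Hess\varphi\leq A\mu|\nabla\varphi| .
\]
Since $\mu$ is arbitrary, $d\varphi$ vanishes on $\D_{y_1}$.

By Theorem \ref{thm:bony}, $\Sigma$ is invariant under the local flows of smooth vector fields tangent to $\D$. So if $v_0\in\nu^1_z(N)$, then $K_0$ contains a neighborhood of $v_0$ in $\nu_z^1(N)$. This holds for every $v_0\in K_0$, and $K_0$ is closed and nonempty. The normal spheres are connected because $m\geq1$. Thus $K_0$, and hence $K$, contains one of them.
\end{proof}

\section{Constant Curvature}\label{sec:const}

In this section we prove Part 3 of Theorem \ref{thm:minmax}, so we assume that $\ell_N\equiv\pi$ on $N'$. Set
\[
N_*\equiv\{z\in N\mid\ind(v,\pi)\leq d\text{ for all }v\in\nu^1_z(N)\}.
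\]
This set is closed. Let $\Phi(v)=\gamma_v'(\pi)$ be the time $\pi$ map of the geodesic flow. If $z\in N_*$, then by Part 2 of Lemma \ref{lem:comp} the $N$--Jacobi fields that vanish at time $0$ have the form $\sin t\,E$ on $[0,\pi]$, with $E$ parallel. Hence $\gamma_v(\pi)$ is the same point $a(z)$ for all $v\in\nu_z^1(N)$, and $\Phi$ embeds $\nu^1_z(N)$ isometrically into the unit sphere of $T_{a(z)}M$. Part 2 of Theorem \ref{thm:minmax} says that
\begin{equation}\label{eq:onto}
N'\subset a(N_*).
\end{equation}

If $d=0$ and $z\in N_*$, then $\exp_z$ pulls the metric of $M$ back to a metric of curvature $1$ on the open ball of radius $\pi$. The image of this ball is dense, so we are done. From now on $d\geq1$, and therefore $k\leq n-2$.

\begin{lemma}\label{lem:closed}
There is a nonempty union $N_1\subset N_*$ of components of $N$ such that for all $v\in\nu^1(N_1)$, the geodesic $\gamma_v$ and the fields in $\Lambda_v$ have period $2\pi$, and the multiplicities of the times in $(-\pi,\pi]$ add up to $2(n-1)$.
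\end{lemma}

\begin{proof}
We use repeatedly that a smooth function which vanishes on a measurable set has zero differential at the Lebesgue density points of that set.

Let $C=a^{-1}(N')$, a closed subset of $N$. Any local unit normal field $V$ gives a smooth local extension $\tilde a(z)=\gamma_{V(z)}(\pi)$ of $a$. At a density point $z$ of $C$, the differential $d\tilde a_z$ is independent of $V$ and takes values in $T_{a(z)}N'$. Let $C_1$ be the set of density points of $C$ at which this differential has rank $d$. By the area formula, $a(C\setminus C_1)$ has $d$--dimensional measure zero. So by \eqref{eq:onto}, $a(C_1)$ is dense in $N'$. Since the rank condition is open, $C_1$ has density one at each of its points.

Let $z\in C_1$ and $v\in\nu_z^1(N)$, and choose $V$ with $V(z)=v$. By the Gauss Lemma, $\Phi(v)$ is orthogonal to $d\tilde a(T_zN)=T_{a(z)}N'$. So $\Phi$ embeds the $m$--sphere $\nu^1_z(N)$ into the $m$--sphere $\nu^1_{a(z)}(N')$, and the embedding must be onto. The set $\nu^1(N)|_{C_1}$ has density one at $v$ and is mapped by $\Phi$ into $\nu^1(N')$. Thus
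\begin{equation}\label{eq:tangent}
\Phi(v)\in\nu^1(N')\quad\text{and}\quad d\Phi\big(T_v\nu^1(N)\big)=T_{\Phi(v)}\nu^1(N').
\end{equation}

Let $\mathcal S$ be the compact set of all $v\in\nu^1(N)|_C$ that satisfy \eqref{eq:tangent}. We have shown that $\Phi(\mathcal S)$ is dense in $\nu^1(N')$, so $\Phi(\mathcal S)=\nu^1(N')$. Hence $\Phi^{-1}$ embeds $\nu^1(N')$ into $\nu^1(N)$ with image $\mathcal S$. Both are closed $(n-1)$--manifolds, so $\mathcal S$ is open and closed in $\nu^1(N)$. It follows that $\mathcal S=\nu^1(N_1)$ for a union $N_1\subset N_*$ of components of $N$.

For $z\in N_1$, the map $\Phi:\nu^1_z(N)\to\nu^1_{a(z)}(N')$ is an isometry of unit spheres, so $\Phi(-v)=-\Phi(v)$. Reversing time gives $\Phi(-v)=-\Phi^{-1}(v)$. Therefore $\Phi^2$ is the identity on $\nu^1(N_1)$, which proves the periodicity statements.

Finally, Part 2 of Lemma \ref{lem:comp}, applied to $v$ and $-v$, gives total multiplicity $d$ on each of $(0,\pi)$ and $(-\pi,0)$. The time $0$ has multiplicity $m$. So does the time $\pi$, since by \eqref{eq:tangent} the fields in $\Lambda_v$ are, after a shift of time by $\pi$, the $N'$--Jacobi fields. The total is $2d+2m=2(n-1)$.
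\end{proof}

Next we compare this count with the rotation of $\Lambda_v$ in the Lagrangian Grassmannian (cf.\ \cite{Arnold}, \cite{Lyt}).

\begin{lemma}\label{lem:radial}
For all $v\in\nu^1(N_1)$, the Jacobi operator $R_t=R(\cdot,\gamma_v')\gamma_v'$ is the identity on $\gamma_v'(t)^\perp$ for all $t$.
\end{lemma}

\begin{proof}
By Part 2 of Lemma \ref{lem:comp}, applied to $\pm v$, and by periodicity, $R_t$ has the eigenvalue $1$ with multiplicity at least $m\geq k$. Any further eigenvalue, added to $k-1$ of these, gives at least $k$. So $R_t\geq\id$.

Write a basis of $\Lambda_v$ in a parallel orthonormal frame as the columns of a matrix $\mathbf J(t)$. Then $\mathbf J''=-R_t\mathbf J$, and $\mathbf J^{\top}\mathbf J'$ is symmetric. Set $\mathbf Z=\mathbf J'+i\mathbf J$. The matrix
\[
\mathbf B\equiv\mathbf Z^*\mathbf Z=\mathbf J'^{\top}\mathbf J'+\mathbf J^{\top}\mathbf J
\]
is real and positive definite, so $\mathbf U=\mathbf Z\bar{\mathbf Z}^{-1}$ is unitary. The multiplicity of $1$ as an eigenvalue of $\mathbf U(t)$ is $\dim\ker\mathbf J(t)$. Differentiating gives
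\[
\bar{\mathbf Z}^*\,(\mathbf U^{-1}\mathbf U')\,\bar{\mathbf Z}=2i\,\big(\mathbf J'^{\top}\mathbf J'+\mathbf J^{\top}R_t\mathbf J\big).
\]
The matrix in the parentheses on the right is positive definite. So the eigenvalues of $\mathbf U$ move strictly counterclockwise, and
\begin{equation}\label{eq:phase}
\frac d{dt}\arg\det\mathbf U=2(n-1)+2\Trace\big(\mathbf B^{-1}\mathbf J^{\top}(R_t-\id)\mathbf J\big).
\end{equation}

By periodicity, $\mathbf U(t+2\pi)$ is conjugate to $\mathbf U(t)$ by the holonomy of $\gamma_v$, so the two have the same spectrum. The change in $\arg\det\mathbf U$ over one period is therefore $2\pi$ times the number of passages of eigenvalues through $1$. By Lemma \ref{lem:closed}, this change is $4\pi(n-1)$. Hence the last term of \eqref{eq:phase}, which is nonnegative, vanishes identically. Since $\mathbf J(t)$ is invertible except at isolated times, $R_t\equiv\id$.
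\end{proof}

To finish, let $\hat R$ be the difference between $R$ and the curvature tensor of constant curvature $1$. The last step below is a version of the Bianchi identity argument used in the study of nullity distributions (cf.\ \cite{Maltz}).

\begin{proof}[Proof of Part 3 of Theorem \ref{thm:minmax}]
Let $u=\gamma_v'(t)$, with $v\in\nu^1(N_1)$. By Lemma \ref{lem:radial}, $\hat R(\cdot,u)u=0$. We first show that
\begin{equation}\label{eq:null}
\hat R(u,\cdot)=0 .
\end{equation}
Let $e_1,\dots,e_k\in u^\perp$ be orthonormal, let $w\perp u$, and set $u_\varepsilon=u+\varepsilon w$. Projecting the $e_i$ to $u_\varepsilon^\perp$ leaves $\langle\hat R(e_i,u_\varepsilon)u_\varepsilon,e_j\rangle$ unchanged, and the projections are orthonormal up to $O(\varepsilon^2)$. So $\Ric_k\geq k$ gives
\[
-O(\varepsilon^2)\leq\sum_i\langle\hat R(e_i,u_\varepsilon)u_\varepsilon,e_i\rangle=2\varepsilon\sum_i\langle\hat R(u,e_i)e_i,w\rangle+O(\varepsilon^2)
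\]
for $\varepsilon$ of either sign. Thus the quadratic form $e\mapsto\langle\hat R(u,e)e,w\rangle$ has trace zero on every $k$--plane in $u^\perp$. Since $k<n-1$, it vanishes on $u^\perp$. Together with $\hat R(\cdot,u)u=0$, this gives $\hat R(u,e)e=0$ for all $e$. So the trilinear form $\langle\hat R(u,\cdot)\cdot,\cdot\rangle$ is alternating, and the first Bianchi identity yields \eqref{eq:null}.

Equation \eqref{eq:null} holds along all geodesics normal to $N_1$. Differentiating it through a family of such geodesics gives $(\nabla_J\hat R)(\gamma_v',\cdot)=-\hat R(J',\cdot)$ for $J\in\Lambda_v$. Since $\nabla\hat R=\nabla R$, the second Bianchi identity shows that for $J_1,J_2\in\Lambda_v$,
\begin{align*}
(\nabla_{\gamma_v'}\hat R)(J_1,J_2)&=(\nabla_{J_1}\hat R)(\gamma_v',J_2)-(\nabla_{J_2}\hat R)(\gamma_v',J_1)\\
&=-\hat R(J_1',J_2)-\hat R(J_1,J_2').
\end{align*}
In other words, the endomorphism $\hat R(J_1,J_2)$ is parallel along $\gamma_v$.

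By Lemma \ref{lem:radial} and diagonalization of $\mathrm S_v$, the space $\Lambda_v$ has a basis of fields of the form $(c_1\cos t+c_2\sin t)E$ with $E$ parallel. Each of them has a zero. So $\hat R(J_1,J_2)\equiv0$ for all $J_1,J_2\in\Lambda_v$. With \eqref{eq:null}, this shows that $\hat R$ vanishes at $\gamma_v(t)$ whenever $t$ has multiplicity zero, and hence for all $t$. Every point of $M$ lies on a geodesic normal to $N_1$, so $\hat R\equiv0$.
\end{proof}

\section{Wave Fronts and Leaf Spaces}\label{sec:leaf}

\begin{proof}[Proof of Theorem \ref{thm:front}]
Take $\mathbb F=\mathbb Z_2$ if $\deg f$ is odd, and $\mathbb F=\mathbb Q$ otherwise. The sets $N=f^{-1}(L)$ and $N'=f^{-1}(-L)$ are closed $d$--dimensional submanifolds, and $f:N\to L$ has the same degree in $\mathbb F$ as $f$. Since $M$ is $d$--connected, $N$ can be contracted in $M$ to any given point $x$. The tracks of a contraction form a cycle in $\Omega(N,x)$ to which Proposition \ref{prop:lower} applies. So
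\[
\ell_N(x)\geq\pi-\dist(f(x),-L).
\]
By Theorem \ref{thm:minmax}, $\ell_N\equiv\pi$ on $N'$, and $M$ has constant curvature $1$. Being simply connected, $M$ is isometric to $\Sn$.

Write $y^*$ for the antipode of $y$ in $M$. We claim that
\begin{equation}\label{eq:dist}
\dist(y^*,N)\leq\dist(f(y),-L)\leq\dist(y,N').
\end{equation}
The first inequality is trivial if $y^*\in N$. Otherwise the segments from the points of $N$ to $y$ form a contraction whose longest track has length $\pi-\dist(y^*,N)$, and we apply Proposition \ref{prop:lower}. For the second, note that a shortest segment to $-L$ has its tangent vectors in $\mathcal G_{-L}=\mathcal G_L$. So by first variation, $\dist(f(\cdot),-L)$ is $1$--Lipschitz on $M$, and it vanishes on $N'$.

Our hypotheses are symmetric in $L$ and $-L$. Exchanging them, and replacing $y$ with $y^*$, turns \eqref{eq:dist} into
\[
\dist(y,N')\leq\dist(f(y^*),L)\leq\dist(y^*,N).
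\]
So all four inequalities are equalities, and the last of them is the formula we want.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leaf}]
Let $u\in T_yM$, and let $df(u)^\perp$ be the component of $df(u)$ normal to the leaf through $f(y)$. For small $t>0$, the distance from $f(\exp tu)$ to this leaf is $t|df(u)^\perp|+o(t)$. Since $\sigma\circ f$ is $1$--Lipschitz, $|df(u)^\perp|\leq|u|$. A great circle that is orthogonal to one leaf is orthogonal to every leaf that it meets. So $f$ is short across the fronts of every leaf.

Over an open, dense subset of $X$, the map $\sigma$ is a smooth submersion onto a manifold (see \cite{Molino}). The leaves over this set have codimension $\dim X$, and they are orientable because their normal bundles are trivial. By Sard's theorem, applied to $\sigma\circ f$ and $\sigma\circ(-f)$, for almost all of these leaves $L$ the map $f$ is transverse to $L$ and $-L$. Call such leaves generic.

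In Case 1, apply Theorem \ref{thm:front} to a generic leaf. In Case 2, apply it to a leaf of codimension $\geq k+1$. Either way $M$ is isometric to $\Sn$, so from now on we may take $k=1$.

Set $F=\sigma\circ f$. To see that $F$ is a submetry, we must show that
\begin{equation}\label{eq:submetry}
\dist\big(y,F^{-1}(\xi)\big)=\dist\big(F(y),\xi\big)\qquad\text{for all }y\in M,\ \xi\in X .
\end{equation}
If $\dim X\geq2$, then Theorem \ref{thm:front} gives \eqref{eq:submetry} for the dense set of $\xi$ that correspond to generic leaves. The general case follows because $M$ is compact and $F$ is $1$--Lipschitz.

If $\dim X=1$, we are in Case 2. Since $\Sn$ is simply connected, $X$ is an interval, and the leaves over its endpoints have codimension $\geq2$. So \eqref{eq:submetry} holds when $\xi$ is an endpoint. It follows that $F$ moves at unit speed along shortest segments from $y$ to the two end fibers, and this gives \eqref{eq:submetry} for all $\xi$.
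\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hopf}]
Let $\sigma:\Sn\to B$ be the Hopf fibration, and suppose that the given map $F:M\to B$ is $1$--Lipschitz. By homotopy lifting, $F=\sigma\circ f$ for a smooth map $f$ of nonzero degree. By Theorem \ref{thm:leaf}, $M$ is the unit sphere and $F$ is a submetry. Since $F$ is smooth, it is a Riemannian submersion, and its Lipschitz constant is exactly $1$. Its fibers are connected because $B$ is simply connected. Gromoll and Grove \cite{GG} and Wilking \cite{Wilk1} proved that a Riemannian submersion of a round sphere, whose fibers are connected and whose base and fibers have positive dimension, is congruent to a Hopf fibration.
\end{proof}

\end{document}
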